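# Row-Optimal List-Disjunct Matrices: Linear-Time Decoding and Two-Sided Errors

Claude

*Autonomous unpublished manuscript*

**Abstract.** In non-adaptive group testing, up to $k$ defective items among $n$ must be located from $m$ pooled tests that are fixed in advance. A list-disjunct matrix is a test design that narrows every set of defectives down to fewer than $2k$ suspects. If an adversary may introduce $e_0$ false positives and $e_1$ false negatives, such a matrix needs $\Omega(k\log(n/k)+e_0+ke_1)$ rows. Cheraghchi and Nakos met this bound for noiseless tests, with decoding time $O(k\log^2(n/k))$.

We give Monte-Carlo constructions that meet the bound for all $n,k,e_0,e_1$. Without false negatives the decoding time is $O(m)$, which is optimal. In particular, noiseless decoding takes time $O(k\log(n/k))$. With both kinds of error the time is $O(m)+k^{1+\epsilon}\operatorname{polylog} n$, for any fixed $\epsilon>0$. We also obtain disjunct matrices that correct both kinds of error in time $O(m+\operatorname{polylog} n)$. The main tool is a constant-rate code that can be list recovered from worst-case lists, with a constant fraction of errors, in time nearly linear in the size of the lists.

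## 1 Introduction

Group testing, introduced by Dorfman [Dor43], asks for a set of at most $k$ defectives in a population of size $n$. A test examines a pool of items and is positive when the pool contains a defective. We study non-adaptive designs, written as binary matrices with a row for each test and a column for each item. We require the *for-all* guarantee: one matrix must work for every set of defectives and every admissible pattern of errors.

**Disjunct and List-Disjunct Matrices.** Exact recovery calls for disjunct matrices, whose number of rows is roughly quadratic in $k$. List-disjunct matrices [Che09, INR10] only return a small superset of the defectives, and they save a factor of about $k$. They give two-stage testing schemes and are the usual route to quickly decodable disjunct matrices. Ngo, Porat and Rudra [NPR11] showed that
$$\Theta\big(k\log(n/k)+e_0+ke_1\big)\tag{1}$$
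rows are necessary and sufficient to tolerate $e_0$ false positives and $e_1$ false negatives. The decoder for the matching random matrix inspects all $n$ columns.

**Work on Sublinear-Time Decoding.** The sublinear-time decoders of [INR10, NPR11] rely on list recovery or recursion, and for general $k$ they use more rows than (1). Cheraghchi and Nakos [CN20] attained (1) for $e_0=e_1=0$ with a tree search that takes time $O(k\log^2(n/k))$. They also treated false positives, at a cost in both rows and time, and false negatives for disjunct matrices. They asked for a fast scheme that handles the two together.

Price and Scarlett [PS20] found the same tree search independently. Later work improved its constants [WGG24] and obtained fast decoding under random noise [PST21, GW23, LM24]. Those results are in the weaker *for-each* model. To our knowledge, the for-all bounds of [CN20] have remained the best known.

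**Our Contributions.**

- Combinatorial group testing
  1. List-disjunct matrices with $O(k\log(n/k)+e_0)$ rows and linear decoding time. Both quantities are optimal.
  2. List-disjunct matrices that attain (1) for all $e_0,e_1$, with decoding time $O(m)+k^{1+\epsilon}\operatorname{polylog} n$.
  3. Disjunct matrices that correct both kinds of error in time $O(m+\operatorname{polylog} n)$, which answers the question of [CN20].
- List recovery

  4. Codes of nearly optimal rate whose alphabet size and decoding time are polynomial in the input list size $\ell$, and codes of constant rate whose decoding time is nearly linear in $\ell$.

## 2 Preliminaries

### 2.1 Notation

Logarithms are binary and $\mathrm e$ is Euler's number. We assume $n\ge4k$ and put $N=\lceil\log(n/k)\rceil$. For $M\in\{0,1\}^{m\times n}$, let $M^x\subseteq[m]$ be the support of column $x$, and let $M^S=\bigcup_{x\in S}M^x$. An *outcome* is the set $T\subseteq[m]$ of tests reported positive. It is *consistent* with $S$ if $|T\setminus M^S|\le e_0$ and $|M^S\setminus T|\le e_1$.

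A *Monte-Carlo construction* samples a matrix and accompanying tables in time $\operatorname{poly}(n,m)$. With probability at least $0.9$, they work for all inputs simultaneously. Decoders are deterministic and run on a word RAM with $\Theta(\log(n+m))$-bit words. A table lookup takes constant time, as a hash evaluation does in the group testing bounds of [CN20].

### 2.2 Counting Subforests

We use the following form of the Catalan-number argument of [CN20]. Suppose that each node of a rooted forest either *passes* or fails. A node is *alive* if it and all its ancestors pass. The *pruned search* is the breadth-first search that examines the roots and the children of alive nodes. A set of nodes is *closed* if it contains the ancestors of all its members.

**Lemma 2.1.** *Let a forest have at most $K$ roots and at most $\Delta$ children per node, and let $J\ge K/\Delta$ be an integer. Suppose that for every closed set of $J$ nodes, the probability that all of them pass is at most $p^J$. Then, except with probability $(2\mathrm e\Delta p)^J$, fewer than $J$ nodes are alive and the pruned search examines at most $2\Delta J$ nodes.*

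*Proof.* For a closed set $U$ of size $J$, run the breadth-first search that expands exactly the nodes of $U$. It examines at most $K+\Delta J\le2\Delta J$ nodes, and $U$ is determined by the steps at which its members are examined. So there are at most $\binom{2\Delta J}{J}\le(2\mathrm e\Delta)^J$ such sets. If at least $J$ nodes are alive, the first $J$ of them in breadth-first order form one of these sets. A union bound finishes the proof. ∎

### 2.3 Disjunct and List-Disjunct Matrices

**Definition 2.2** ([NPR11]). A matrix $M$ is *$(k,\ell,e_0,e_1)$-list-disjunct* if the following holds. For all disjoint $S,U\subseteq[n]$ with $|S|=k$ and $|U|=\ell$, and every set $X$ of at most $e_0$ rows, some $x\in U$ has $|M^x\setminus(M^S\cup X)|>e_1$.

A *decoder* receives an outcome consistent with some $S$, $|S|\le k$, and returns $L\supseteq S$ with $|L\setminus S|<\ell$. The case $\ell=1$ is that of disjunct matrices and exact recovery.

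Adding rows preserves list-disjunctness. The next lemma is standard (cf. [Che09, NPR11]). It reduces decoding to finding any short list that contains the defectives.

**Lemma 2.3 (Filter).** *Let $1\le\ell\le k$ and $m_F=\frac k\ell\big(k\log(n/k)+e_0\big)+ke_1$. There is a random matrix with $O(m_F)$ rows that is $(k,\ell,e_0,e_1)$-list-disjunct with probability at least $0.999$. In that event, given an outcome consistent with $S$, $|S|\le k$, and a list $L_0\supseteq S$, one can find $L\supseteq S$ with $|L\setminus S|<\ell$ in time $O(|L_0|\,m_F/k)$.*

*Proof.* Take $w=\lceil(2e_0+5k\log(\mathrm en/k))/\ell\rceil+2e_1$ blocks of $32k$ rows. Each column has a single one in each block, placed uniformly and independently.

Fix $S,U$ as in Definition 2.2. Reveal the columns of $S$, and then the $\ell w$ ones of $U$ one at a time. Each of the latter lands in an already used row with conditional probability at most $1/16$. So at least half of them do with probability at most $2^{\ell w}16^{-\ell w/2}\le(\mathrm en/k)^{-5k}$. There are at most $(\mathrm en/k)^{2k}$ pairs $S,U$. Hence, except with probability $(4\mathrm e)^{-3}<0.001$, every pair satisfies
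$$|M^U\setminus M^S|>\ell w/2\ge e_0+\ell e_1,$$
which implies list-disjunctness.

Keep those $x\in L_0$ with $|M^x\setminus T|\le e_1$. All defectives are kept. If $\ell$ other items were kept, they would violate Definition 2.2 with $X=T\setminus M^S$, after enlarging $S$ to size $k$. ∎

### 2.4 List Recovery

The *agreement* of a word $y\in\Omega^B$ with lists $L_1,\dots,L_B\subseteq\Omega$ is the number of $j$ with $y_j\in L_j$. In list recovery one is given lists of size at most $\ell$ and must find all codewords of large agreement.

## 3 Results

### 3.1 List-Disjunct Matrices

**Theorem 3.1 (Linear Time).** *There is a Monte-Carlo construction of a $(k,k,e_0,0)$-list-disjunct matrix with $m=O(k\log(n/k)+e_0)$ rows and decoding time $O(m)$.*

The time is optimal among decoders that read one outcome per step. A decoder has at least $\binom nk/\binom{2k}k\ge(n/2k)^k$ different outputs, so it sometimes reads $\Omega(k\log(n/k))$ outcomes. It also cannot exclude any item after reading at most $e_0$ outcomes that are all positive.

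**Theorem 3.2 (Two-Sided Errors).** *For every $\epsilon\in(0,1]$ there is a Monte-Carlo construction of a $(k,k,e_0,e_1)$-list-disjunct matrix with*
$$m=O\big(k\log(n/k)+e_0+ke_1/\epsilon\big)$$
*rows and decoding time $O(m)+k^{1+\epsilon}\operatorname{polylog} n$. The hidden constants are absolute.*

The table compares these bounds with earlier ones, for constant $\epsilon$. The entry for [NPR11] follows the corrected accounting in [CN20, Section 3.3].

| | Errors | Rows $m$, up to constants | Decoding time |
|---|---|---|---|
| [CN20, Thm. 3.2] | none | $k\log(n/k)$ | $O(m\log(n/k))$ |
| [CN20, Thm. 3.8] | $e_0$ | $k\log(n/k)+e_0\log_kn$ | $O(k^\epsilon m)$ |
| **Theorem 3.1** | $e_0$ | $k\log(n/k)+e_0$ | $O(m)$ |
| [NPR11] | $e_0,e_1$ | $k\log n\log\log_kn+(e_0+ke_1)\log_kn$ | $m^2\operatorname{polylog} m$ |
| **Theorem 3.2** | $e_0,e_1$ | $k\log(n/k)+e_0+ke_1$ | $O(m)+k^{1+\epsilon}\operatorname{polylog} n$ |

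### 3.2 Error-Correcting Disjunct Matrices

**Theorem 3.3.** *There is a Monte-Carlo construction of a $(k,1,e_0,e_1)$-list-disjunct matrix with $m=O(k^2\log(n/k)+k(e_0+e_1))$ rows. Its decoder recovers the defectives exactly in time $O(m+\operatorname{polylog} n)$, and in time $O(m)$ if $e_1=0$.*

The scheme of [CN20, Theorem 3.9] corrects only false negatives and takes time $m\operatorname{polylog} n$.

Our dependence on the errors is optimal. By Definition 2.2, each of any $k+1$ columns has more than $e_0+e_1$ rows that the other $k$ avoid, so $m>(k+1)(e_0+e_1)$. In particular, the smaller dependence on $e_0$ stated in [CN20, Theorem 3.8(2)] is not attainable in general for exact recovery.

### 3.3 List-Recoverable Codes

Theorem 3.2 rests on two results about codes.

**Theorem 3.4 (Time Polynomial in $\ell$).** *Fix $0<\epsilon<\alpha\le1$. There is a constant $C$ such that for every $\ell\ge2$ there is an alphabet $\mathbb K$, with $\ell\le|\mathbb K|\le\ell^C$, for which the following holds. For every $B_0\ge1$ one can sample a code over $\mathbb K$ of rate at least $\alpha-\epsilon$, whose length $B\in[B_0,CB_0]$ is a power of two. Except with probability $|\mathbb K|^{-\ell B}$, for all lists of size at most $\ell$, only $O(\ell/\epsilon^2)$ codewords have agreement at least $\alpha B$, and their messages can be found in time $(\ell B)^C$.*

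**Theorem 3.5 (Time Nearly Linear in $\ell$).** *For sufficiently large $n$ and $2\le\ell\le n$, one can sample in time $\operatorname{poly}(n)$ a code $\mathcal C:[n]\to\Omega^B$ with*
$$(\ell\log n)^2\le|\Omega|\le(\ell\log n)^{O(1)},\qquad B\log|\Omega|=O(\log n),$$
*that has the following property with probability at least $0.99$. For all lists of size at most $\ell$, one can find in time $\ell\operatorname{polylog} n$ a set containing every $x$ whose codeword has agreement at least $(1-2^{-9})B$.*

Doron and Wootters [DW22] raised the goal of list recovery that is efficient in $\ell$. They achieved it for a randomized encoding, with a small failure probability, on lists derived from unions of codewords. Theorems 3.4 and 3.5 hold for arbitrary lists. The recent algebraic-geometry subcodes of [BCC+26, Theorem 35] are explicit, which ours are not, but their alphabet size is exponential in $\ell$.

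## 4 Overview of Techniques and Comparison with Previous Work

**Linear Time.** We start from the prefix-tree search of [CN20, PS20] and make two changes. First, all levels hash into one common array of tests, as in a Bloom filter [Blo70]. False positives can then no longer overwhelm a single level, and we can take a union bound over outcome vectors. Second, we hang a private path below each leaf. Extra levels of this kind occur in the for-each schemes of [PS20, WGG24]. We charge them to the same budget as the rest of the search, so one estimate bounds both the time and the list size.

**False Negatives.** A few false negatives can cut an item's path, so every level must test the item more than $e_1$ times. Within (1) we can therefore afford only a constant number of levels, which suffices for a population of size $\operatorname{poly}(k\log n)$. Code concatenation, as in [INR10, NPR11], reduces the general case to this one. It keeps the number of rows optimal only if the outer code has constant rate and an alphabet of that size.

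**Short Lists.** For Theorem 3.4 we use the algebraic-geometry codes with subfield evaluation points of Guruswami and Xing [GX22]. We prune them by hashing prefixes, following their hierarchical subspace-evasive sets. Their linear interpolation needs at least $\ell$ variables for lists of size $\ell$, which makes the alphabet exponential in $\ell$. We interpolate a multilinear polynomial in $O(\log\ell)$ variables. Interpolation with multiplicities and in many variables comes from [GuS99, PV05, GR08], and our root finding follows Roth and Ruckenstein [RR00].

**Long Lists.** Theorem 3.4 alone would give decoding time $\operatorname{poly}(k)$. The main new step splits an instance with lists of size $\ell$ into about $\ell$ instances with lists of polylogarithmic size. We attach to each codeword a word of a Tanner code [Tan81] on an expander, with *random nonlinear* local constraints. These constraints prevent the entries of any list from sharing too many edge labels. So every entry is determined, up to 16 possibilities, by each of many of its labels. Expansion then lets us reach a constant fraction of a codeword from one of its symbols in few steps.

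Linking symbols along an expander is an idea of [GLPS17, LNNT16], and propagation decoders for small $\ell$ appear in [GI04, HW15]. The linking schemes need an item's names to be mostly free of collisions. Adversarial lists can destroy that property, and the random constraints replace it.

## 5 The Identification Matrix and Proof of Theorem 3.1

Theorem 3.1 is the case $b=1$, $e_1=0$ of the following lemma.

**Lemma 5.1.** *For every integer $1\le b\le N$ there is a Monte-Carlo construction of a $(k,k,e_0,e_1)$-list-disjunct matrix with $m=O(kN+e_0+ke_1N/b)$ rows and decoding time $O(2^bm)$. It fails with probability at most $0.002$.*

*Proof.* Put
$$H=\lceil N/b\rceil,\qquad c=b+2e_1,\qquad\tau=H+\Big\lceil\frac{e_0}{kc}\Big\rceil,\qquad w=(H+1+\tau)c,\qquad m_0=2^{13}kw.$$
Then $w\le3\tau c$, $e_0\le kw$, and $m_0=O(kN+e_0+ke_1N/b)$.

*Construction.* Take $k$ complete $2^b$-ary trees of height $H$. They have at least $n$ leaves. Keep $n$ leaves, one for each item, together with their ancestors. Below each leaf attach a path of $\tau$ new nodes, called the *tail* of the item. Give every node an independent uniform $c$-element subset of $[m_0]$. The column of an item is the union of the sets on the path from its root to the end of its tail. It has at most $w$ elements.

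*Decoding.* Given $T$, let a node pass if at most $e_1$ of its rows lie outside $T$. Run the pruned search and output the items whose whole tail is alive. Every defective is output, since at most $e_1$ rows of its column lie outside $T$.

*Analysis.* Every consistent outcome satisfies $|T|\le kw+e_0\le2^{-12}m_0$. Fix any set $T$ obeying this bound before the matrix is drawn. The nodes then pass independently. A passing node has at least $c/2$ rows in $T$, so each node passes with probability at most
$$p=2^c\,(2^{-12})^{c/2}=2^{-5c}.$$

Apply Lemma 2.1 with $K=k$, $\Delta=2^b$ and $J=2m_0/c$. Since $2\mathrm e\Delta\le2^{4c}$, the failure probability is at most $2^{-cJ}=2^{-2m_0}$. There are at most $2^{m_0}$ sets $T$. Hence, except with probability $2^{-m_0}$, fewer than $J$ nodes are alive for every consistent outcome.

The search then takes time $O(2^bJc)=O(2^bm_0)$. Tails are disjoint, so it outputs at most $J/\tau\le3\cdot2^{14}k$ items. Append the filter of Lemma 2.3 with $\ell=k$, and apply it to this list. This adds $O(kN+e_0+ke_1)$ to both the number of rows and the time. ∎

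## 6 List Recovery in Polynomial Time (Proof of Theorem 3.4)

### 6.1 Construction

We use the following theorem of Garcia and Stichtenoth [GaS96]. For a prime power $u$ and $i\ge1$, the $i$-th field $F$ of their tower over $\mathbb F_q$, $q=u^2$, has genus $g\le u^i$. It has a distinguished rational place $P_\infty$ and at least $(u-1)u^i$ other rational places.

Let $\eta=1/\lceil6/\epsilon\rceil$, and let $u$ be the least power of two with $u\ge2/\eta$. Take the least $i\ge1$ such that $B=u^{i+1}/2\ge B_0$. Then $g\le\eta B$ and $\eta B\ge1$, and we can fix $B$ of these other rational places, $P_1,\dots,P_B$. Let $s$ be the least multiple of $2/\eta$ with
$$\mathrm e^{\eta^2s/2}\ge4\ell/\eta.\tag{2}$$
Put $t=3s/\eta$ and $\mathbb K=\mathbb F_{q^t}$. Thus $\ell\le|\mathbb K|\le\ell^{O(1)}$, where the constants in this section may depend on $\epsilon$.

We work in the constant field extension $F\mathbb K$. The *degree* of a function is its pole order at $P_\infty$. Let $\mathcal L_D$ be the $\mathbb K$-space of functions of degree at most $D$ that have no other pole. We need three standard facts [Sti09, Chapter 1 and Section 3.6].

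- **(F1)** $\dim\mathcal L_D\ge D+1-g$, and $\mathcal L_D$ has a basis of elements of $F$ with distinct degrees.
- **(F2)** $\mathcal L_D\cdot\mathcal L_{D'}\subseteq\mathcal L_{D+D'}$. A nonzero element of $\mathcal L_D$ has at most $D$ zeros, counted with multiplicity.
- **(F3)** Let $\sigma$ be the automorphism that fixes $F$ and maps $z\in\mathbb K$ to $z^q$. It preserves $\mathcal L_D$, and $(\sigma f)(P_j)=f(P_j)^q$ for $f\in\mathcal L_D$.

Put $a=\lceil(\alpha-2\eta)B\rceil-1$ and $\tau=\lceil\eta B\rceil\le2\eta B$. Let $\phi_1,\dots,\phi_\kappa\in F$ be a basis of $\mathcal L_a$ with strictly decreasing degrees. By (F1), $\kappa\ge(\alpha-3\eta)B$.

Identify $\mathbb K$ with $\mathbb F_q^{t-3s}\times\mathbb F_q^{3s}$, and call the two parts of an element its *digit* and its *check*. Let $J=3t\ell B/s=9\ell B/\eta$. Draw a $J$-wise independent uniform hash function $h$ from digit sequences of length at most $\kappa$ to checks.

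A message is a sequence of digits $x_1,\dots,x_{\kappa-\tau}$. Pad it with $\tau$ zero digits and set
$$z_i=\big(x_i,\,h(x_1,\dots,x_i)\big),\qquad f=\sum_{i=1}^\kappa z_i\phi_i.$$
The codeword is $(f(P_1),\dots,f(P_B))$. The encoding is injective because $a<B$. Its rate is at least $(1-\eta)(\alpha-5\eta)\ge\alpha-\epsilon$.

### 6.2 Decoding

Put $r=(1-\eta)s/2$, $a_0=\eta sB/2$ and $D=a_0+as/2$. These are integers, and
$$D<(\alpha-\eta)Bs/2\le\alpha Br.\tag{3}$$
For $I\subseteq\{0,\dots,s-1\}$ write $Y^I=\prod_{l\in I}Y_l$.

**Lemma 6.1.** *For all lists of size at most $\ell$ there is a nonzero polynomial $Q=\sum_{|I|\le s/2}Q_IY^I$, with $Q_I\in\mathcal L_{a_0}$, such that every $f\in\mathcal L_a$ whose evaluations have agreement at least $\alpha B$ satisfies*
$$Q(f,\sigma f,\dots,\sigma^{s-1}f)=0.\tag{4}$$

*Proof.* For $y\in\mathbb K$ expand
$$Q(y+Y_0,\;y^q+Y_1,\;\dots,\;y^{q^{s-1}}+Y_{s-1})=\sum_IQ_{I,y}Y^I.$$
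For every $j$, every $y\in L_j$ and every $I$ with $|I|<r$, require that $Q_{I,y}$ vanish at $P_j$ to order at least $r-|I|$. Each requirement consists of at most $s/2$ homogeneous $\mathbb K$-linear equations in $Q$.

By Hoeffding's inequality, at most $2^s\mathrm e^{-\eta^2s/2}$ sets $I$ have $|I|<r$. By (2), the number of equations is at most
$$\ell B\cdot\frac s2\cdot2^s\mathrm e^{-\eta^2s/2}\le2^{s-1}\cdot\frac{\eta sB}4.$$
The number of unknowns is at least $2^{s-1}(a_0+1-g)$. This is larger, because $g\le\eta B\le\eta sB/4$. So there is a nonzero solution.

If $f(P_j)=y\in L_j$, then each $\sigma^lf-y^{q^l}$ vanishes at $P_j$ by (F3). Substituting these functions for the $Y_l$ shows that the left side of (4) vanishes at $P_j$ to order at least $r$. That function lies in $\mathcal L_D$ and has at least $\alpha Br$ zeros. By (3) and (F2), it is zero. ∎

Fix a deterministic rule for solving this system, so that $Q$ depends on the lists but not on $h$.

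**Lemma 6.2.** *For every $1\le i\le\kappa$ and $z_1,\dots,z_{i-1}\in\mathbb K$ there is a set $Z(z_1,\dots,z_{i-1})\subseteq\mathbb K$ of size at most $q^s$, determined by $Q$, with the following property. Every solution $f=\sum_jz_j\phi_j$ of (4) that begins with these coefficients has $z_i\in Z(z_1,\dots,z_{i-1})$.*

*Proof.* Let $f_0=\sum_{j<i}z_j\phi_j$ and
$$Q'=Q(f_0+\phi_iY_0,\;\sigma f_0+\phi_iY_1,\;\dots,\;\sigma^{s-1}f_0+\phi_iY_{s-1}).$$
The substitution is invertible over the field $F\mathbb K$, so $Q'\ne0$. It is multilinear, with coefficients in $\mathcal L_D$. Divide $Q'$ by a coefficient of largest degree. All coefficients are now regular at $P_\infty$, and evaluating them there gives a nonzero multilinear polynomial $\bar Q$ over $\mathbb K$. Define
$$Z(z_1,\dots,z_{i-1})=\{z\in\mathbb K:\ \bar Q(z,z^q,\dots,z^{q^{s-1}})=0\}.$$
Distinct multilinear monomials give distinct powers of $z$. So this is the root set of a nonzero univariate polynomial of degree less than $q^s$.

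Let $f$ be a solution as in the statement, and put $\psi=(f-f_0)/\phi_i$. Since $\sigma\phi_i=\phi_i$, equation (4) reads $Q'(\psi,\sigma\psi,\dots,\sigma^{s-1}\psi)=0$. The degrees of the $\phi_j$ decrease, so $\sigma^l\psi$ is regular at $P_\infty$ and has the value $z_i^{q^l}$ there. Dividing by the same coefficient and evaluating at $P_\infty$ proves the claim. ∎

*Proof of Theorem 3.4.* Fix the lists. Consider the forest of sequences $(z_1,\dots,z_i)$, $1\le i\le\kappa$, such that $z_j\in Z(z_1,\dots,z_{j-1})$ for all $j\le i$. It does not depend on $h$, and it has at most $q^s$ roots and at most $q^s$ children per node.

A node with digits $x_1,\dots,x_i$ passes if the check of $z_i$ equals $h(x_1,\dots,x_i)$ and, when $i>\kappa-\tau$, also $x_i=0$. By Lemmas 6.1 and 6.2, every codeword of agreement at least $\alpha B$ gives an alive node of length $\kappa$. The decoder runs the pruned search, and checks the agreement of the codewords given by such nodes.

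Let $U$ be a closed set of $J$ nodes. If two nodes of $U$ have the same digit sequence, they differ in some check, and not all of $U$ can pass. Otherwise, the event that all of $U$ passes prescribes the values of $h$ at $J$ distinct points. So Lemma 2.1 applies with $p=q^{-3s}$, and its failure probability is at most
$$(2\mathrm e\,q^{-2s})^J\le q^{-sJ}=|\mathbb K|^{-3\ell B}.$$
There are at most $|\mathbb K|^{2\ell B}$ tuples of lists. Hence, except with probability $|\mathbb K|^{-\ell B}$, fewer than $J$ nodes are alive for every input. The last $\tau$ nodes on the paths of different messages are disjoint, so at most $J/\tau\le9\ell/\eta^2$ messages survive.

It remains to bound the time. We store a basis of $\mathcal L_D$ as in (F1), together with the first $r$ terms of the local expansions of its elements at each $P_j$. These tables are precomputed in polynomial time: the basis by [SAK+01], and the expansions by Hensel lifting in the equations of the tower.

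Since $D<rB$, an element of $\mathcal L_D$ is determined by these truncated expansions. We multiply functions on their expansions and return to the basis by linear algebra. The coefficients of $\bar Q$ are, up to a common factor, the coordinates of the coefficients of $Q'$ on the basis element of largest degree that occurs. We find each set $Z$ by trying all elements of $\mathbb K$. Thus the interpolation, and each of the at most $2q^sJ$ steps of the search, takes time $\operatorname{poly}(\ell,B)$. ∎

## 7 List Recovery in Nearly Linear Time (Proof of Theorem 3.5)

### 7.1 Construction

Let $d=2^{20}$. By Friedman's theorem [Fri08], for every $B$ at least some constant $B_{\min}$ there is a simple $d$-regular graph $G$ on $[B]$ whose nontrivial eigenvalues have absolute value at most $3\sqrt d$. By [AC88], a set $X$ of vertices spans at most $\frac12\big(d|X|/B+3\sqrt d\big)|X|$ edges. Therefore
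$$\text{every }X\subseteq[B]\text{ with }|X|\le B/256\text{ spans at most }d|X|/256\text{ edges.}\tag{5}$$

**Payloads.** Apply Theorem 3.4 with $\alpha=2^{-8}$, $\epsilon=2^{-9}$ and list size $\ell'=\lceil(2\log n)^{25}\rceil$. Let $\mathbb K$ be its alphabet. Let $\beta$ be the least power of two such that $A=|\mathbb K|^\beta\ge(d\ell)^{64}$, and put $\Sigma=\mathbb K^\beta$. Choose
$$B_0=\lceil2^9\log n/\log|\mathbb K|\rceil+\beta B_{\min}.$$
The resulting code has at least $n$ messages, and we identify $[n]$ with the first $n$ of them. Its length is a power of two and at least $\beta$, so it equals $\beta B$ for an integer $B\ge B_{\min}$.

Grouping the coordinates into blocks of $\beta$ gives each $x\in[n]$ a *payload* $\pi(x)_v\in\Sigma$ at every vertex $v\in[B]$. We have
$$\max\{\ell,\log n\}\le A\le(\ell\log n)^{O(1)},\qquad B\log A=O(\log n).$$
In particular, $B\le\log n$ for large $n$.

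**Labels.** A *view* at $v$ is an element of $\Omega=\Sigma^{d+1}$. It consists of a payload and a label for each edge at $v$. At every vertex, declare each view *legal* independently with probability $p=A^{-d/4}$.

To encode $x$, find a labeling of the edges of $G$ by elements of $\Sigma$ that, together with the payloads $\pi(x)$, makes all $B$ views legal. Let $\mathcal C(x)_v$ be the view at $v$. There are $A^{dB/2}=n^{O(1)}$ labelings, so exhaustive search takes polynomial time. The same is true of the search for $G$.

**Lemma 7.1.** *With probability at least $1-1/n$, every $x$ has such a labeling.*

*Proof.* We use Janson's inequality [JLR00, Theorem 2.14]. Suppose that a random set contains each element independently, and consider finitely many events of the form "the random set contains a given subset". Let $\mu$ be the sum of their probabilities. Let $\nu$ be the sum of the joint probabilities over all ordered pairs of events whose subsets intersect, equal pairs included. Then the probability that no event occurs is at most $\exp(-\mu^2/2\nu)$.

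Fix $x$, and take one event for each labeling. Then $\mu=A^{dB/2}p^B$. Suppose that two labelings have equal views exactly on a nonempty set $X$ of vertices. They agree on at least $d|X|/2$ edges, so there are at most $A^{dB-d|X|/2}$ such pairs. Each pair has joint probability $p^{2B-|X|}$. Hence
$$\frac{\nu}{\mu^2}\le\sum_{X\ne\emptyset}A^{-d|X|/4}=(1+A^{-d/4})^B-1\le2BA^{-d/4}.$$
Since $B\le\log n\le A$, the probability that $x$ has no labeling is at most $\exp(-A^{d/4}/4B)\le n^{-2}$. ∎

Call the $d$ pairs (edge, label) of a view its *marks*.

**Lemma 7.2.** *With probability $1-o(1)$, at every vertex and for every $1\le j\le\ell$, any $j$ distinct legal views have at least $dj/8$ distinct marks.*

*Proof.* Fix a vertex and $j$. There are at most $(dA)^{dj/8}$ nonempty sets of at most $dj/8$ marks. At most $A(dj)^d$ views have all their marks in a given such set. So the probability of a violation is at most
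$$(dA)^{dj/8}\big(A(dj)^d\big)^jA^{-dj/4}\le\big(A^{1-d/8}(d\ell)^{2d}\big)^j\le A^{-dj/16},$$
where we used $(d\ell)^{64}\le A$. Summing over $j$ and over the vertices gives at most $2BA^{-d/16}=o(1)$. ∎

From now on, assume the conclusions of Lemmas 7.1 and 7.2 and of Theorem 3.4. For large $n$ they hold together with probability at least $0.99$.

### 7.2 Decoding

First delete all illegal views from the input lists $L_v$. This removes no symbol of a codeword.

**Lemma 7.3.** *For each $v$, one can assign pointers from marks to views of $L_v$ in time $O(\ell\log\ell)$, so that each mark points to at most $16$ views and each view is pointed to by at least $d/16$ of its own marks.*

*Proof.* Remove the views one at a time. Call a mark *rare* if it occurs in at most $16$ of the remaining views.

Suppose that $j\ge1$ views remain. They have at least $dj/8$ distinct marks, and at most $dj/16$ of these are not rare. So some remaining view has at least $d/16$ rare marks. Let these marks point to it, and remove it. A mark starts pointing only when at most $16$ views containing it remain, which gives the bound of $16$.

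To implement this, sort the marks, keep a counter for each mark and each view, and keep a queue of removable views. Each mark becomes rare at most once, so the work after sorting is $O(\ell)$. ∎

Form a directed graph $\Gamma$ on the pairs $(v,y)$ with $y\in L_v$. There is an arc from $(v',y')$ to $(v,y)$ if $v'v$ is an edge of $G$ and the mark of $y'$ on that edge points to $y$ at $v$. Out-degrees are at most $16d=2^{24}$.

The decoder does the following for every node of $\Gamma$.

1. Collect all nodes reachable from it in at most $\lceil\log B\rceil$ steps. There are at most $(2B)^{25}\le\ell'$ of them.
2. For each of the $\beta B$ payload coordinates, list the values that the collected views give to that coordinate.
3. Run the algorithm of Theorem 3.4 on these lists, and output the messages in $[n]$ that it returns.

There are at most $\ell B$ starting nodes, and each takes time $\operatorname{polylog} n$. So the running time is as claimed. Correctness follows from the next lemma.

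**Lemma 7.4.** *Suppose that $\mathcal C(x)_v\in L_v$ for all but at most $B/512$ vertices $v$. Then some node of $\Gamma$ reaches $(v,\mathcal C(x)_v)$ within $\lceil\log B\rceil$ steps for more than $B/256$ vertices $v$.*

*Proof.* Let $E$ be the set of exceptional vertices. Starting from $E$, keep adding any vertex that has more than $d/32$ neighbors in the current set. If $E$ is empty, nothing is added. Otherwise fewer than $|E|$ vertices are added. Indeed, after $|E|$ additions we would have $2|E|\le B/256$ vertices spanning more than $d|E|/32$ edges, contrary to (5).

Let $W$ be the complement of the final set. It is nonempty and disjoint from $E$, and each of its vertices has at most $d/32$ neighbors outside $W$.

For $v',v\in W$, write $v'\to v$ if $\Gamma$ has an arc from $(v',\mathcal C(x)_{v'})$ to $(v,\mathcal C(x)_v)$. Adjacent views of $\mathcal C(x)$ have the same mark on their common edge. By Lemma 7.3, each $v\in W$ therefore has at least $d/16-d/32=d/32$ in-neighbors in $W$.

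Fix $v\in W$, and let $X_i\subseteq W$ be the set of vertices that reach $v$ in at most $i$ steps of $\to$. The set $X_{i+1}$ contains $X_i$ and all its in-neighbors. An edge of $G$ carries at most two arcs, so $X_{i+1}$ spans at least $d|X_i|/64$ edges. By (5), either $|X_{i+1}|>B/256$ or $|X_{i+1}|\ge4|X_i|$. Hence $|X_{\lceil\log B\rceil}|>B/256$.

So every vertex of $W$ is reached from more than $B/256$ vertices of $W$ within $\lceil\log B\rceil$ steps. By double counting, some vertex of $W$ reaches more than $B/256$ vertices within that many steps. ∎

For the starting node given by Lemma 7.4, the payload codeword of $x$ agrees with the lists of Step 2 in more than a $2^{-8}$ fraction of the coordinates. So Step 3 outputs $x$. This proves Theorem 3.5. ∎

## 8 Obtaining the Error-Correcting Matrices (Proof of Theorems 3.2 and 3.3)

*Proof of Theorem 3.2.* We first assume that
$$e_0\le2kN\quad\text{and}\quad e_1\le2\epsilon N,\tag{6}$$
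and obtain $O(kN)$ rows and decoding time $k^{1+\epsilon}\operatorname{polylog} n$.

If $k\ge\sqrt n$, or if $n$ is below the constant required by Theorem 3.5, use Lemma 5.1 with $b=\lceil\epsilon N\rceil$. Then $N/b\le1/\epsilon$ and $2^b=O(k^\epsilon)$, as required.

Otherwise $N=\Theta(\log n)$. Take the code $\mathcal C:[n]\to\Omega^B$ of Theorem 3.5 with $\ell=2k$. Let $M'$ be the matrix of Lemma 5.1 for the population $\Omega$, with parameters
$$e_0'=\lfloor2^{10}e_0/B\rfloor,\qquad e_1'=\lfloor2^{10}e_1/B\rfloor,\qquad b=\lceil\epsilon\log(k\log n)\rceil.$$
The bounds on $|\Omega|$ show that this $b$ is admissible and that $\log|\Omega|/b=O(1/\epsilon)$. Stack $B$ blocks, where column $x$ of block $v$ is column $\mathcal C(x)_v$ of $M'$. By (6), the number of rows is
$$B\cdot O\big(k\log|\Omega|+e_0'+ke_1'/\epsilon\big)=O(k\log n+e_0+ke_1/\epsilon)=O(kN).$$

Run the decoder of $M'$ on each block to get a list $L_v$. If it exceeds its time bound or returns more than $2k$ elements, set $L_v=\emptyset$. This takes total time $O(2^bkN)\le k^{1+\epsilon}\operatorname{polylog} n$.

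At most $2^{-10}B$ blocks have more than $e_0'$ false positives, and at most $2^{-10}B$ have more than $e_1'$ false negatives. In every other block, $L_v$ contains $\mathcal C(x)_v$ for all defectives $x$. So Theorem 3.5 produces, in time $k\operatorname{polylog} n$, a list that contains every defective. Append the filter of Lemma 2.3 with $\ell=k$. It has $O(kN)$ rows and processes each candidate in time $O(N)$. This settles the case (6).

For general $e_0,e_1$, let
$$R=\max\{1,\lceil(e_0/k+e_1/\epsilon)/N\rceil\}.$$
The error bounds $\lfloor2e_0/R\rfloor$ and $\lfloor2e_1/R\rfloor$ satisfy (6). Take the matrix just constructed for these bounds, and repeat each row $R$ times. This gives $O(RkN)=O(kN+e_0+ke_1/\epsilon)$ rows.

In linear time, declare a row positive if at least half of its copies are positive. Each wrong declaration requires at least $R/2$ errors of the same kind. So the decoder above applies, and it returns fewer than $2k$ items that include all the defectives. Finally, append the filter of Lemma 2.3 for $\ell=k$ and the original $e_0,e_1$, so that the whole matrix satisfies Definition 2.2. The total failure probability is less than $0.02$. ∎

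*Proof of Theorem 3.3.* Take the matrix of Theorem 3.1 if $e_1=0$, and that of Theorem 3.2 with $\epsilon=1/2$ otherwise. Append the filter of Lemma 2.3 with $\ell=1$. It has $O(k^2\log(n/k)+k(e_0+e_1))$ rows, and it processes the fewer than $2k$ candidates in time $O(m)$. When $e_1>0$ the time has an additional term $k^{3/2}P$, where $P=\operatorname{polylog} n$. This term is at most $k^2+P^4$. ∎

## 9 Conclusion and Future Work

The optimal number of rows for list-disjunct matrices is compatible with fast decoding for every number of errors. Without false negatives, the decoding time is optimal as well.

Three limitations remain. First, Theorem 3.2 loses a factor $k^\epsilon$ in time. Taking $\epsilon=1/\log(2k)$ removes this factor, but multiplies the term $ke_1$ in the number of rows by $\log(2k)$. We do not know whether both losses can be avoided at once. Second, the exponent of its polylogarithmic factor is very large, so only Theorem 3.1 is simple enough to suggest an implementation. Third, all our constructions are Monte-Carlo, and it would be interesting to match them explicitly.
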